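# Anomaly Induced Transport with Dynamical Gauge Fields

Claude

*Autonomous unpublished manuscript*

## *The Axial Vortical Conductivity through Order g⁴*

## Glossary and Notation

- We work in $d+1$ Euclidean dimensions, with $d=3-2\epsilon$ and $\kappa=2/d$. Momenta are $P=(p_0,\mathbf p)$. We write $\hat P=\gamma_\mu P_\mu$ and take $\mathrm{tr}\,1=4$.
- $\int_P=T\sum_{p_0}\int_p$ is the sum-integral with $\overline{\rm MS}$ scale $\bar\mu$. The integral $\int_P(P^2)^{-k}$ is called $b_k$ for bosons and $f_k$ for fermions.
- The gauge group is simple or $U(1)$, with dimension $d_A$ and Casimir $C_A$.
- There are $N_f$ massless Dirac fermions at zero chemical potential, in a representation of dimension $d_F$, Casimir $C_F$ and index $T_F$. With $n=T_FN_f$ one has $nd_A=N_fd_FC_F$.
- The coupling is $a=g^2/16\pi^2$, and $\beta_0=\frac{11}{3}C_A-\frac43n$. The Debye mass is $m^2=\frac13g^2T^2(C_A+n)$.
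- $L=\ln(\bar\mu/4\pi T)$ and $\zeta_1=\zeta'(-1)/\zeta(-1)$.
- $\varepsilon_{\mu\nu\rho}$ is the antisymmetric symbol of the directions $0,1,2$, with $\varepsilon_{012}=1$. We write $\omega_{\mu\nu}=\varepsilon_{0\mu\nu}$ and $\tilde P_\nu=P_\mu\omega_{\mu\nu}$.

## 1 Motivations and Introduction

A plasma of massless fermions rotating with angular velocity $\Omega$ carries an axial current along the axis, $\langle J_5^z\rangle=\sigma_5\Omega$. For free fermions Vilenkin [1] found

$$\sigma_0=N_fd_F\,\frac{T^2}{6}.\tag{1.1}$$

Hydrodynamics later tied the chemical potential dependence of this effect to the triangle anomaly [2], but left the $T^2$ term open. The main result of Peña-Benítez's thesis [3], based on [4], is that this term is proportional to the mixed gauge-gravitational anomaly. It takes the same value for free fermions and for a holographic plasma. (The conductivity of [3] multiplies $2\Omega$, so it equals $\sigma_5/2$.) General arguments for the relation followed [5].

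In these results the gauge fields that enter the anomaly are external. In QED and QCD they fluctuate, and $\sigma_5$ receives corrections. Golkar and Son [6] and Hou, Liu and Ren [7] obtained

$$\sigma_5=\sigma_0\,(1+4aC_F),\tag{1.2}$$

which to our knowledge is still the standard result. Both papers evaluate one diagram and discard the others by a Coleman–Hill argument. The authors of [7] noted that this step could be a loophole, and asked for a calculation of all two-loop diagrams. Jensen, Kovtun and Ritz [8] then built the static effective theory of an Abelian plasma and computed its leading corrections to the chiral conductivities. Medium corrections to the spin-vorticity coupling were studied in [9].

There is a related puzzle about the vortical conductivity of the photon Chern–Simons current. The Kubo formula used in [6,7] gives $T^2/6$ [10]. Kinetic theory [11], a Proca field and the gravitational anomaly [12] all give $T^2/3$.

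In this paper we compute $\sigma_5$ through order $g^4$, which is three loops with screening resummed. The result is

$$\boxed{\;\sigma_5=\sigma_0\left\{1-8aC_F\left[1-\frac{m}{2\pi T}+a\,(C_Ak_A+n\,k_F)+O(g^3)\right]\right\}\;}\tag{1.3}$$

with

$$
\begin{aligned}
k_A&=\frac{22}{3}L+12\ln\frac{2\pi T}{m}+\frac{154}{9}+\frac43\gamma_E-6\zeta_1+16\ln2-18\ln3,\\
k_F&=\frac13(L+\gamma_E)+\frac{35}{18}.
\end{aligned}\tag{1.4}
$$

Remainders are understood up to logarithms. The $g^2$ term is $-2$ times the correction in (1.2), so interactions reduce the effect. Since this contradicts the literature, we derive it in two independent ways. The $g^3$ term is a screening correction of the kind studied in [8]. We know of no earlier calculation at order $g^4$.

The paper is organized as follows. Section 2 relates $\sigma_5$ to the Chern–Simons current at all orders. Section 3 derives the Feynman rules at first order in $\Omega$ and explains the photon puzzle. Section 4 computes the two-loop conductivity directly. Section 5 obtains the orders $g^3$ and $g^4$. The appendices contain the evaluation of the diagrams.

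## 2 Quantum Anomalies and the Conserved Current

### 2.1 Currents in the rotating state

The state is $e^{-(H-\Omega J_z)/T}$. To first order in $\Omega$ it is described by the metric

$$ds^2=(d\tau+v_idx^i)^2+d\mathbf x^2,\qquad v_i=i\Omega\,\omega_{ij}x_j.\tag{2.1}$$

The field strength $v_{ij}=\partial_iv_j-\partial_jv_i$ is constant, with $v_{12}=-2i\Omega$. A translation changes $v_i$ by a gradient, which a shift of $\tau$ removes. The background is therefore homogeneous.

The axial and Chern–Simons currents along the axis are

$$J_5^z=-i\bar\psi\Gamma\psi,\qquad K^z=-i\varepsilon_{\mu\nu\rho}\Big(A^a_\mu\partial_\nu A^a_\rho+\frac g3f^{abc}A^a_\mu A^b_\nu A^c_\rho\Big),\tag{2.2}$$

with $\Gamma=\gamma_0\gamma_1\gamma_2$. The corresponding charges count positive minus negative helicity quanta. We define $\langle K^z\rangle=\mathcal K\,\Omega$.

Continuing (2.2) to $d$ dimensions is Larin's prescription. The renormalized operators are given in terms of the bare ones by [13]

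$$
\begin{aligned}
J_5&=\big(1-4aC_F+O(a^2)\big)J_{5,B},\\
K&=\Big(1-\frac{a\beta_0}{\epsilon}\Big)K_B-\frac{3aC_F}{\epsilon}J_{5,B}+O(a^2).
\end{aligned}\tag{2.3}
$$

The operator $F\tilde F$ of [13] is our $-4\,\partial\cdot K$. The factor $1-4aC_F$ is the one that also restores the non-singlet Ward identities. With these definitions the Adler–Bardeen theorem [14] says that

$$\tilde J=J_5+4an\,K\tag{2.4}$$

is conserved to all orders.

### 2.2 Non-renormalization

We now show that the conductivity of $\tilde J$ is exactly $\sigma_0$, provided the gauge-fixing term is generally covariant. The argument adapts the method of position-dependent couplings [15] to a current that is not gauge invariant.

Rescale the gauge field so that $g$ appears only in front of the gluon, gauge-fixing and ghost terms. Regulate the fermion determinant with Pauli–Villars fields. Conservation of $\tilde J$ is then an identity obeyed by the determinant in each gauge field configuration. It therefore survives when $g$ becomes a static function $g(\mathbf x)$. The curvature term in the anomaly has four derivatives and does not depend on $g$, so it does not affect the argument.

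The current $\tilde J$ is the only conserved singlet axial vector of dimension three, and the fermion charges fix its normalization. It is thus the same operator in this regularization and in the scheme (2.3).

Couple $\tilde J^i$ to a static source $B_i$ and integrate out the non-zero Matsubara modes. They have a gap $\pi T$, so the resulting action has a derivative expansion. It is invariant under two transformations:

- $B_i\to B_i+\partial_i\alpha$, because $\tilde J$ is conserved;
- $v_i\to v_i+\partial_i\lambda$, because the gauge-fixed action is generally covariant.

The remaining fields are the static parts of $A_0$, of $A_i-v_iA_0$ and of the ghosts. They are inert under both transformations. The terms linear in $B_i$ are therefore

$$\int d^3x\;\epsilon_{ijk}\big(M_i\,\partial_jB_k+c\,B_i\,\partial_jv_k\big),$$

where $M_i$ is a local operator invariant under both.

If $c$ depended on $g$, a varying $g(\mathbf x)$ would break one of the two invariances. Hence $c$ has its free value. The first term adds $\nabla\times\langle\mathbf M\rangle$ to the current, which vanishes at constant $g$ because (2.1) is homogeneous. We conclude that, to all orders of perturbation theory,

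$$\sigma_5=\sigma_0-4an\,\mathcal K.\tag{2.5}$$

A two-loop calculation of $\mathcal K$ thus gives $\sigma_5$ at three loops.

## 3 Linear Response in a Rotating Plasma

### 3.1 Feynman rules

We use the covariant Feynman gauge. Rotation acts as a chemical potential for angular momentum [1]:

$$p_0\to p_0+\Omega\mathcal J,\qquad \mathcal J=iJ_z=x_1\partial_2-x_2\partial_1+\text{spin}.$$

The spin part is $\omega$ on vectors and $\Sigma=\frac12\gamma_1\gamma_2$ on spinors.

We obtain the expectation values of (2.2) by adding a constant source and differentiating the free energy density $\mathcal F$. Both sources commute with $\mathcal J$. Every propagator $G(P)$, with or without the source, therefore changes by $\Omega\,(\partial G/\partial p_0)\,\mathcal J$.

By homogeneity we may fix one vertex of a vacuum diagram at the origin. There the orbital part of $\mathcal J$ vanishes, unless a derivative in the vertex acts on it. In that case it rotates the index of the derivative. A time derivative in a vertex is shifted together with the frequency of its line.

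Consider a diagram with integrand $M$ in which every line ends on the fixed vertex. Let $X_\ell$ be the variation of $M$ when line $\ell$ alone is rotated at that vertex. It is the sum of the terms produced by the following replacements:

- $G\to G\omega$ for a gluon propagator;
- $S(x,0)\to S\Sigma$ and $S(0,x)\to-\Sigma S$ for a fermion propagator;
- $P\to\tilde P$ for the momentum of that line in the fixed vertex.

The change of the integrand is then $\delta M=\Omega\sum_\ell\partial X_\ell/\partial p_0^{(\ell)}$. Rotational invariance of the vertex gives $\sum_\ell X_\ell=0$.

For a sunset diagram we write

$$P+Q+R=0,\qquad x=P^2,\quad y=Q^2,\quad z=R^2.$$

Spatial isotropy allows the replacement $p_1q_1+p_2q_2\to\kappa\,\mathbf p\cdot\mathbf q$. The contraction $\varepsilon_{\mu\nu\rho}P_\mu Q_\nu\tilde C_\rho$ then becomes the time component of

$$e(C)=\kappa\,\big[P\,(Q\cdot C)-Q\,(P\cdot C)\big].\tag{3.1}$$

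The linear map $e$ changes sign when two of $P,Q,R$ are exchanged.

Every $X_\ell$ below is the time component of a $(d+1)$-vector, which we denote by the same letter. Spatial divergences integrate to zero, so

$$\int_{PQ}\delta M=\Omega\int_{PQ}\big(\partial_Q\cdot X_Q+\partial_R\cdot X_R\big),\tag{3.2}$$

with $Q$ and $R$ as independent variables. The new integrand is a Lorentz scalar. Appendix A reduces all the cases we need to

$$I_0=\int_{PQ}\frac1{xyz},\qquad I_1=b_2t_1,\qquad I_2=(b_1-t_1)\,t_2.\tag{3.3}$$

Here $t_k=b_k$ if $Q$ and $R$ are bosonic, and $t_k=f_k$ if they are fermionic. In both cases $I_0=0$.

### 3.2 Free fields

At one loop the rule gives $2\int_P\partial\cdot(P/P^2)$ for each gauge boson. Each Dirac fermion gives the same expression with the opposite sign. Therefore

$$\sigma^{(1)}=-2(d-1)N_fd_Ff_1\to\sigma_0,\qquad \mathcal K^{(1)}=2(d-1)d_Ab_1\to d_A\frac{T^2}{3}.\tag{3.4}$$

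Inserting this in (2.5) gives $\sigma_5=\sigma_0(1-8aC_F)$ at order $g^2$.

### 3.3 Comparing gauges

The Kubo calculations [6,7,10] use the Maxwell energy-momentum tensor. This amounts to keeping the flat metric in the gauge-fixing term. That choice is harmless for gauge invariant operators, but it changes $\mathcal K$.

Write the metric as $\delta_{\mu\nu}+h_{\mu\nu}$, with $h_{0i}=v_i$. The covariant gauge is reached from the flat one by $A\to A+\partial\alpha$, where $\partial^2\alpha=\partial_\mu(h_{\mu\nu}A_\nu)$. This shifts $iK^z$ by $\frac12\varepsilon_{\mu\nu\rho}\partial_\mu(\alpha F_{\nu\rho})$. To leading order in gradients,

$$\langle\alpha F_{0j}\rangle=v_j\int_P\frac{\mathbf p^2/d-p_0^2}{P^4}=v_j\,\frac{T^2}{12}.\tag{3.5}$$

The shift of $\langle iK^z\rangle$ is $-v_{12}T^2/12=i\Omega T^2/6$. In the flat gauge a photon therefore has $\mathcal K=T^2/3-T^2/6=T^2/6$, as found in [10].

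The flat gauge breaks the invariance $v_i\to v_i+\partial_i\lambda$, on which both section 2.2 and the Coleman–Hill argument rely. In that gauge $\tilde J$ is corrected, and the discarded diagrams contribute. This accounts for the factor of two between (1.2) and (1.3). We have not traced the sign of (1.2) through the conventions of [6,7]. The next section fixes both sign and magnitude without using (2.5).

## 4 Gas of Interacting Fermions

Here we carry out the complete two-loop calculation proposed in [7]. Add $s\bar\psi\Gamma\psi$ to the Lagrangian, so that $\mathcal F$ contains $is\Omega\sigma_{5,B}$. The propagator becomes

$$S(Q)=-\frac{i\hat Q}{y}+\frac{sW}{y^2},\qquad W=\hat Q\Gamma\hat Q.$$

The only two-loop vacuum diagram with fermions is

$$\mathcal F_q=-\frac12g^2nd_A\int_{PQ}\mathrm{tr}\big[\gamma_\mu S(Q)\gamma_\nu S(-R)\big]\,G_{\mu\nu}(P).\tag{4.1}$$

The two positions of the source contribute equally. With $w'=1/(xy^2z)$ this gives

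$$\Omega\,\sigma^{(2)}_B=-g^2nd_A\int_{PQ}\delta\big(w'\,\mathrm{tr}[\gamma_\mu W\gamma_\mu\hat R]\big).$$

The matrix $W$ is a combination of antisymmetrized products of three gamma matrices, so $\gamma_\mu W\gamma_\mu=(5-d)W$. Using also $\gamma_\mu\hat R\gamma_\mu=(1-d)\hat R$, we find

$$X_Q=(1-d)Nw',\qquad X_R=(d-5)Nw',\qquad N=\mathrm{tr}[W\Sigma\hat R].$$

Let $Q_3$ be the part of $Q$ along the directions $0,1,2$. Then $W=(2\hat Q\hat Q_3-y)\Gamma$ and $\Gamma\Sigma=-\gamma_0/2$. The trace, written as a vector, is

$$N=(4-d)\,e(Q)-2Q\,(Q\cdot R).$$

Equations (A.5) give

$$\int_{PQ}\partial_Q\cdot(Nw')=\frac{2d^2-8d+4}{d}\,I_2,\qquad\int_{PQ}\partial_R\cdot(Nw')=\frac{2d-4}{d}\,I_2.$$

Adding the two terms of (3.2), we obtain

$$\sigma_B^{(2)}=2g^2nd_A\,\frac{(d-3)(d^2-3d+4)}{d}\,(b_1-f_1)f_2.\tag{4.2}$$

The factor $d-3$ cancels the pole of $f_2$, and $b_1-f_1\to T^2/8$. The limit is $-\frac23a\,nd_AT^2=-4aC_F\sigma_0$. The normalization factor in (2.3) supplies an equal amount, so

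$$\sigma_5=\sigma_0\big(1-8aC_F+O(g^3)\big).\tag{4.3}$$

This agrees with section 3.2. The calculation involved only the gauge invariant operator $J_5$.

## 5 The Chern–Simons Current at Two Loops

Beyond leading order $\mathcal K$ is sensitive to both scales $T$ and $m$. We separate them by dimensional reduction [16]. The hard part is unresummed perturbation theory in dimensional regularization. The static part is computed in the three-dimensional theory with a massive $A_0$.

### 5.1 Hard modes

Add $-\frac s2K^z$ to the Lagrangian, so that $\mathcal F$ contains $-\frac12s\Omega\mathcal K$. The gluon propagator becomes

$$G_{\mu\nu}(P)=\frac{\delta_{\mu\nu}}{x}-s\,\frac{E_{\mu\nu}(P)}{x^2},\qquad E_{\mu\nu}(P)=\varepsilon_{\mu\nu\rho}P_\rho.$$

The three-gluon vertex becomes $-igf^{abc}(V-s\varepsilon)_{\mu\nu\rho}$, where

$$V_{\mu\nu\rho}=\delta_{\mu\nu}(P-Q)_\rho+\delta_{\nu\rho}(Q-R)_\mu+\delta_{\rho\mu}(R-P)_\nu.$$

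The two-loop free energy consists of (4.1) and the three-gluon, ghost and four-gluon diagrams. With $\bar G=\int_PG$, the last three are

$$
\begin{aligned}
\frac{\mathcal F_g}{g^2C_Ad_A}={}&-\frac1{12}\int_{PQ}(V-s\varepsilon)_{\mu\nu\rho}\,G_{\mu\mu'}(P)G_{\nu\nu'}(Q)G_{\rho\rho'}(R)\,(V+s\varepsilon)_{\mu'\nu'\rho'}\\
&-\frac12\int_{PQ}\frac{Q_\mu G_{\mu\nu}(P)R_\nu}{yz}+\frac14\big[(\mathrm{tr}\,\bar G)^2-\mathrm{tr}\,\bar G^2\big].
\end{aligned}\tag{5.1}
$$

The vertex written on the right is the one fixed at the origin. Appendix B extracts the terms of order $s\Omega$, with the result

$$
\begin{aligned}
\mathcal K_h^{(2)}=\frac{2g^2d_A}{d}\Big\{&(d-1)(4-d)\big[(d-1)C_Ab_1-4nf_1\big]b_2-2n(d-2)(b_1-f_1)f_2\\
&+(d-2)\big[(9-d)C_AI_0^{b}-2dn\,I_0^{f}\big]\Big\}.
\end{aligned}\tag{5.2}
$$

The bosonic and fermionic sunsets $I_0^{b,f}$ vanish. We display them because they enter a check in section 5.4.

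### 5.2 Static modes

For static fields write $A=\phi\,(d\tau+v_idx^i)+\mathcal A_idx^i$, and let $F_{ij}$ be the field strength of $\mathcal A_i$. The Lagrangian and the current reduce to

$$
\begin{aligned}
\mathcal L&=\frac14(F^a_{ij}+\phi^av_{ij})^2+\frac12(D_i\phi)^2+\frac12m^2\phi^2,\\
iK^z&=2\phi^aF^a_{12}+\phi^2v_{12}.
\end{aligned}\tag{5.3}
$$

We have dropped a total derivative from $K^z$, whose expectation value vanishes by homogeneity.

The static contribution to $\mathcal K$ starts at relative order $g$. Loop corrections to the coefficients in (5.3) therefore matter only at relative order $g^3$. The quartic coupling of $\phi$ enters at relative order $g^4$.

The magnetic scale $g^2T$ also enters at relative order $g^4$. Both $K^z$ and $\Omega$ are odd under $\tau\to-\tau$, while $\mathcal A_i$ is even. Once $\phi$ is integrated out, the leading magnetic operator in $K^z$ is thus of the form $\Omega F^2/m^2$, and $\langle F^2\rangle\sim g^6T^4$.

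Expanding (5.3) to first order in $v_{12}=-2i\Omega$ gives

$$\mathcal K_s=4\chi-2\langle\phi^2\rangle,\qquad\chi=\frac1T\int d^dx\,\big\langle\phi^aF^a_{12}(\mathbf x)\;\phi^bF^b_{12}(0)\big\rangle.\tag{5.4}$$

Define $J=\int_p(p^2+m^2)^{-1}$, which tends to $-m/4\pi$. At one loop $\langle\phi^2\rangle=d_ATJ$ and $\chi=\kappa\,d_ATJ$. Hence

$$\mathcal K_s^{(1)}=-d_A\frac{mT}{6\pi}.\tag{5.5}$$

At two loops we need $U=J^2/m^2\to1/16\pi^2$. We also need the three-dimensional sunset with $k$ lines of mass $m$ and the others massless [16]:

$$H_k=\frac1{16\pi^2}\Big(\frac1{4\epsilon}+\frac12+\ln\frac{\bar\mu}{km}\Big)+O(\epsilon).$$

In units of $g^2T^2C_Ad_A$, appendix C gives

$$
\begin{aligned}
\langle\phi^2\rangle^{(2)}&=\Phi\equiv(d-2)\big(2H_2+\tfrac12U\big),\\
\chi^{(2)}&=\kappa\Phi+\frac{(d-2)(d-4)H_1-4H_2+9H_3+4(d-2)U}{d(d-1)}.
\end{aligned}\tag{5.6}
$$

Let $\ell=\ln(\bar\mu/2m)$. The terms of $\mathcal K_s$ proportional to $\Phi$, and the remaining terms, are respectively $1/16\pi^2$ times

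$$\frac1{3\epsilon}+\frac43\ell+\frac{11}9\qquad\text{and}\qquad\frac2{3\epsilon}+\frac83\ell+\frac{46}{9}+\frac{16}3\ln2-6\ln3.$$

Their sum is

$$\mathcal K_s^{(2)}=d_A\frac{T^2}{3}\,aC_A\Big[\frac3\epsilon+12\ell+19+16\ln2-18\ln3\Big].\tag{5.7}$$

### 5.3 Renormalization

According to (2.3), the counterterms are

$$\mathcal K_{ct}=-\frac a\epsilon\big(\beta_0\,\mathcal K^{(1)}+3C_F\,\sigma^{(1)}\big),\tag{5.8}$$

with the $d$-dimensional expressions (3.4). We add them to (5.2) and expand using (A.6).

Put $L_b=2L+2\gamma_E$. The terms proportional to $C_A$ are

$$aC_A\,\mathcal K^{(1)}\Big[\frac23\Big(\frac1\epsilon+L_b+\frac53\Big)-\frac{11}{3\epsilon}\Big]
=d_A\frac{T^2}3\,aC_A\Big[-\frac3\epsilon-\frac{14}3L-\frac{17}9+\frac43\gamma_E-6\zeta_1\Big].\tag{5.9}$$

The pole cancels against (5.7). Since $\ell=L+\ln(2\pi T/m)$, the sum is $d_A\frac{T^2}{3}aC_Ak_A$.

The terms proportional to $n$ are $a\,nd_Ab_1$ times

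$$
\begin{aligned}
&\frac83\Big(\frac1\epsilon+L_b+\frac53-2\ln2\Big)-2\Big(\frac1\epsilon+L_b-\frac43+\frac{10}3\ln2\Big)\\
&\quad+\frac{16}3\Big(\frac1\epsilon-1\Big)-6\Big(\frac1\epsilon-1-2\ln2\Big)=\frac23L_b+\frac{70}9=4k_F.
\end{aligned}\tag{5.10}
$$

The first line comes from (5.2) and the second from (5.8). Collecting all contributions,

$$\mathcal K=d_A\frac{T^2}3\Big[1-\frac m{2\pi T}+a\,(C_Ak_A+n\,k_F)+O(g^3)\Big].\tag{5.11}$$

Substitution in (2.5) gives (1.3).

### 5.4 Discussion of the results

Besides the direct calculation of section 4, the result passes four checks.

1. **Ultraviolet poles.** The ultraviolet subdivergences of $I_0^b$ and $I_0^f$ are $3b_1/16\pi^2\epsilon$ and $(b_1+2f_1)/16\pi^2\epsilon$. Including them, the ultraviolet pole of (5.2) is
$$\frac{a\,d_A}{\epsilon}\Big[\Big(\frac{44}3C_A-\frac{16}3n\Big)b_1-12\,nf_1\Big].$$
This cancels (5.8) separately for $C_Ab_1$, $nb_1$ and $nf_1$. The cancellation requires the value $T^2/3$ in (3.4) and the relative sign in (2.4).

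2. **Infrared pole.** The pole left in (5.9) cancels that of (5.7), which comes from a separate calculation with massive propagators.

3. **Scale dependence.** Equation (1.3) satisfies $d\sigma_5/d\ln\bar\mu^2=-12C_Fna^2\sigma_5$. This is the known anomalous dimension of the singlet axial current [13].

4. **Chemical potential term.** Take a constant Abelian $\phi$ with no physical magnetic field, so that $F_{12}=-\phi v_{12}$. The operator $-4anK^z$ of (5.3) then equals $n\mu^2\Omega/2\pi^2$, with $\mu=ig\phi$. This is the known term [2], with the correct sign.

For QCD with three colours and three flavours, set $\bar\mu=2\pi T$ and $\bar\alpha=\alpha_s/\pi$. Then

$$\frac{\sigma_5}{\sigma_0}=1-\frac83\,\bar\alpha+3.27\,\bar\alpha^{3/2}+\big(12\ln\bar\alpha+18.55\big)\bar\alpha^2+\dots\tag{5.12}$$

At $\alpha_s=0.2$ the successive truncations are $0.83$, $0.88$ and $0.82$, whereas (1.2) gives $1.08$. The last two terms have similar size at this coupling, so these numbers are only indicative.

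For QED with one fermion and $\bar\alpha=\alpha/\pi$,

$$\sigma_5=\frac{T^2}6\Big[1-2\bar\alpha+\frac2{\sqrt3}\,\bar\alpha^{3/2}-\frac16\Big(L+\gamma_E+\frac{35}6\Big)\bar\alpha^2+\dots\Big].\tag{5.13}$$

## 6 Conclusions and Outlook

We have extended the weak coupling result of [3] to interacting gauge theories through order $g^4$, and corrected the accepted $g^2$ term. The $g^4$ coefficient refers to the current (2.3). Like any matrix element of the singlet axial current, it depends on the renormalization scheme.

The result also shows how far the relation to the gravitational anomaly survives. For each gauge boson, $K$ has four times the gravitational anomaly of a Weyl fermion [17]. By (2.4), the anomaly coefficient of $J_5$ in Weyl units is

$$b=2N_fd_F-16\,a\,nd_A=2N_fd_F\,(1-8aC_F).$$

Thus the relation $\sigma_5=b\,T^2/12$ of [3] still holds at order $g^2$, which it would not if (1.2) were right. It first fails at order $g^3$. The screening term is not analytic in $g^2$, so no perturbative correction to the vacuum anomaly can reproduce it.

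The order $g^5$ requires the three-loop static diagrams and the next-to-leading coefficients in (5.3). At order $g^6$ the magnetic sector enters and lattice input is needed. Finite density and fermion masses are left for future work.

## Appendix A: Evaluation of Sum-Integrals

Define the Gram determinant $\mathcal G=xy-(P\cdot Q)^2$, so that

$$4\mathcal G=2xy+2yz+2zx-x^2-y^2-z^2.$$

For a function $h(x,y,z)$ with partial derivatives $h_x$ and $h_y$, equation (3.1) gives

$$
\begin{aligned}
\partial_Q\cdot[e(P)h]&=2P\cdot R\,h-2\kappa\mathcal G\,h_y,&\quad\partial_Q\cdot[Ph]&=-(d+1)h-2xh_x+2P\cdot Q\,h_y,\\
\partial_Q\cdot[e(Q)h]&=2Q\cdot R\,h-2\kappa\mathcal G\,h_x,&\quad\partial_Q\cdot[Qh]&=(d+1)h+2yh_y-2P\cdot Q\,h_x.
\end{aligned}\tag{A.1}
$$

The formulae for $\partial_R$ follow by exchanging $Q$ and $R$.

When a propagator cancels, the integral factorizes. If it appears in the numerator we use, for instance, $z=x+y+2P\cdot Q$. The last term is odd and drops out, and $\int_P1=0$. In this way

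$$\int_{PQ}\frac{4\mathcal G}{x^2y^2z}=2I_0+I_2,\qquad\int_{PQ}\frac{4\mathcal G}{x^3yz}=2I_1-I_0,\qquad\int_{PQ}\frac{4\mathcal G}{xy^2z^2}=2I_0-2I_2.\tag{A.2}$$

With $w=1/(x^2yz)$, equations (A.1) and (A.2) give

$$
\begin{aligned}
D_1&\equiv\int_{PQ}\partial_Q\cdot[e(P)w]=(\kappa-1)I_0+I_2/d,\\
D_2&\equiv\int_{PQ}\partial_Q\cdot[e(Q)w]=(1-\kappa)(I_0-2I_1),\\
D_3&\equiv\int_{PQ}\partial_Q\cdot[Pxw]=(2-d)I_0-I_2,\\
D_4&\equiv\int_{PQ}\partial_Q\cdot[Pyw]=\int_{PQ}\partial_Q\cdot[Pzw]=(3-d)I_1.
\end{aligned}\tag{A.3}
$$

The vanishing of $I_0$ is known [18]. At fixed frequencies with $p_0+q_0+r_0=0$, the spatial integral factorizes as

$$\frac{d-2}{2(d-3)}\big[j(p_0)j(q_0)+j(q_0)j(r_0)+j(r_0)j(p_0)\big],\qquad j(p_0)=\frac1{p_0}\int_p\frac1{P^2},\tag{A.4}$$

with $j(0)=0$. Since $j$ is odd, the frequency sums vanish for either statistics.

Setting $I_0=0$, the integrals needed in section 4 are

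$$
\begin{aligned}
\int_{PQ}\partial_Q\cdot[e(Q)w']&=\frac{1-d}{d}I_2,&\quad\int_{PQ}\partial_Q\cdot[2Q(Q\cdot R)w']&=(3-d)I_2,\\
\int_{PQ}\partial_R\cdot[e(Q)w']&=-\frac1dI_2,&\quad\int_{PQ}\partial_R\cdot[2Q(Q\cdot R)w']&=-I_2.
\end{aligned}\tag{A.5}
$$

The one-loop integrals are [16]

$$
\begin{gathered}
b_1=\frac{T^2}{12}\big[1+2\epsilon(L+1+\zeta_1)+O(\epsilon^2)\big],\qquad b_2=\frac1{16\pi^2}\Big[\frac1\epsilon+2L+2\gamma_E+O(\epsilon)\Big],\\
f_k=(2^{2k-d}-1)\,b_k.
\end{gathered}\tag{A.6}
$$

## Appendix B: Evaluation of Hard Diagrams

For each diagram we give the coefficient of $s\Omega g^2d_A$ in $\mathcal F$.

**Three-gluon diagram.** Let $\mathsf a=Q-R$, $\mathsf b=R-P$ and $\mathsf c=P-Q$. Rotating line $P$ turns the fixed vertex $V$ into

$$Y_{\mu\nu\rho}=\omega_{\mu\nu}\mathsf c_\rho+\omega_{\mu\rho}\mathsf b_\nu-\delta_{\nu\rho}\tilde{\mathsf a}_\mu+\delta_{\mu\nu}\tilde P_\rho-\delta_{\mu\rho}\tilde P_\nu.$$

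Suppose first that the source sits in a vertex. We have $\varepsilon_{\mu\nu\rho}Y_{\mu\nu\rho}=6p_0$ and $V_{\mu\nu\rho}\omega_{\mu\lambda}\varepsilon_{\lambda\nu\rho}=-6p_0$. Hence $X_P=-12sP/(xyz)$, and similarly for $Q$ and $R$. Equation (3.2) gives $24s\Omega D_3$.

Now put the source on line $Q$. The part of $V_{\mu\nu\rho}Y_{\mu\nu'\rho}$ antisymmetric in $\nu,\nu'$ equals that of

$$\mathsf c^2\omega_{\nu\nu'}+2\mathsf b_\nu\tilde{\mathsf c}_{\nu'}+2(\mathsf c-\mathsf b)_\nu\tilde{\mathsf a}_{\nu'}-(\mathsf c+2\mathsf a+d\,\mathsf b)_\nu\tilde P_{\nu'}.$$

Contraction with $E_{\nu\nu'}(Q)$ gives $2Q\mathsf c^2-(2d-1)e(P)-16e(Q)$. Exchanging $P$ and $Q$ moves the source to line $P$, and then

$$X_Q=-sw\big[2P\mathsf c^2+(2d-1)e(Q)+16e(P)\big],\qquad\mathsf c^2=2x+2y-z.$$

The term $X_R$ contributes equally, and the source can sit on any of three lines. The diagram therefore gives

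$$\frac{C_A}2\big[4D_3+2D_4+(2d-1)D_2+16D_1\big]-2C_AD_3.\tag{B.1}$$

**Ghost diagram.** Here $X_Q=0$ and $X_R=-sw\,e(R)$. After exchanging $Q$ and $R$ we find

$$-\tfrac12C_AD_2.\tag{B.2}$$

**Four-gluon diagram.** The terms of $\bar G$ linear in $s$ alone or in $\Omega$ alone vanish. Since $\mathrm{tr}(E\omega)=-2p_0$, the term of order $s\Omega$ has trace $2s\Omega(d-3)b_2$. The contribution is

$$C_A\,d(d-3)\,b_1b_2.\tag{B.3}$$

**Fermion diagram.** In $E_{\mu\nu}(P)\,\mathrm{tr}[\gamma_\mu\hat Q\Sigma\gamma_\nu\hat R]$ write $\Sigma\gamma_\nu=\frac12[\Sigma,\gamma_\nu]+\frac12\{\Sigma,\gamma_\nu\}$. The commutator gives $2e(R)-2e(Q)-4P\,(Q\cdot R)$, and the anticommutator gives $-2e(P)$. Thus

$$X_Q=4sw\big[e(P)+e(Q)+P\,(Q\cdot R)\big].$$

By charge conjugation $X_R$ contributes equally. Using $2Q\cdot R=x-y-z$, the diagram gives

$$-4n\big[D_1+D_2+\tfrac12D_3-D_4\big],\tag{B.4}$$

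now with fermionic $Q$ and $R$.

The sum of (B.1)–(B.4), multiplied by $-2g^2d_A$, is (5.2).

## Appendix C: Evaluation of Static Diagrams

For static fields the source term of section 5.1 is $is\,\phi^aF^a_{12}$. The term of order $s^2$ in $\mathcal F$, at $\Omega=0$, is therefore $\frac12s^2\chi$. We can use (5.1) again, with all frequencies zero and a mass for $A_0$.

Write $\Delta_p=(x+m^2)^{-1}$ and $t_p=\omega\mathbf p$. The corrections to the propagator at first and second order in $s$ are

$$G^{(1)}_{0i}=-G^{(1)}_{i0}=-s\frac{\Delta_pt_{p,i}}{x},\qquad G^{(2)}_{00}=-s^2\frac{\Delta_p^2t_p^2}{x},\qquad G^{(2)}_{ij}=-s^2\frac{\Delta_pt_{p,i}t_{p,j}}{x^2}.$$

With $u=p_1q_2-p_2q_1$ and $\mathsf c=\mathbf p-\mathbf q$, the vertex contractions are

$$
\begin{gathered}
V_{00k}=\mathsf c_k,\qquad t_{p,i}V_{i00}=-2u,\qquad t_{p,i}t_{q,j}\mathsf c_kV_{ijk}=(t_p\cdot t_q)\,\mathsf c^2-4u^2,\\
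(t_{p,i}V_{ijk})^2=t_p^2(4x+y+z)+(4d-6)u^2.
\end{gathered}
$$

The angular averages are $t_p\cdot t_q\to\kappa\,\mathbf p\cdot\mathbf q$ and $u^2\to\kappa\eta\,\mathcal G$, where $\eta=1/(d-1)$. We reduce the integrals with $m^2\Delta_p/x=1/x-\Delta_p$ and drop scaleless terms.

There are six contributions to $\chi^{(2)}$. We give them in units of $\kappa g^2T^2C_Ad_A$.

**(a)** $G^{(2)}_{00}$ in the sunset:

$$\int_{pq}\frac{\mathsf c^2\Delta_p^2\Delta_q}{z}=\Phi.$$

This integral is also $\langle\phi^2\rangle^{(2)}$. It equals twice the $m^2$ derivative of the free energy at $s=0$, which is $-\frac14\int_{pq}\mathsf c^2\Delta_p\Delta_q/z=m^2H_2+\frac14J^2$. That expression scales as $(m^2)^{d-2}$, which gives the first line of (5.6).

**(b)** $G^{(2)}_{ij}$ with a gluon or ghost loop:

$$2\int_{pq}\frac{\Delta_p\,[x^2+(d-2)\eta\,\mathcal G]}{x^2yz}=\frac\eta2(3d-2)H_1.$$

**(c)** $G^{(2)}_{ij}$ with a $\phi$ loop, including the four-point vertex:

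$$\int_{pq}\frac{\Delta_p\Delta_q\,(2\eta\,\mathcal G\Delta_r-x)}{x^2}=\eta\Big[\frac32H_3-2H_2+(d-2)U\Big].$$

Here we used $\int_q4\mathcal G\Delta_q\Delta_r=2xJ-x(x+4m^2)\int_q\Delta_q\Delta_r$.

**(d)** Two factors of $G^{(1)}$:

$$\int_{pq}\frac{\Delta_p\Delta_q}{xy}\Big[4\eta\,\mathcal G\Big(\frac1z+\Delta_r\Big)-\frac{(\mathbf p\cdot\mathbf q)\,\mathsf c^2}{z}\Big]=\eta\,(H_1+3H_3-U)+2U+4H_2-2H_1.$$

With the weight $\Delta_p\Delta_q/xy$, the three terms integrate as follows:

$$\frac{4\mathcal G}{z}\to2H_1-2U,\qquad4\mathcal G\Delta_r\to U-H_1+3H_3,\qquad\frac{(\mathbf p\cdot\mathbf q)\,\mathsf c^2}{z}\to2H_1-4H_2-2U.$$

**(e)** One $G^{(1)}$ and one $\varepsilon$ vertex:

$$-2\int_{pq}\frac{\Delta_p\,(\mathbf p\cdot\mathsf c)}{xz}\Big(\Delta_q+\frac1y\Big)=-2H_1-4H_2-U.$$

**(f)** Two $\varepsilon$ vertices:

$$\frac1\kappa\int_{pq}\frac{\Delta_p}{yz}=\frac d2H_1.$$

The sum of (b)–(f) is $\frac\eta2\big[(d-2)(d-4)H_1-4H_2+9H_3+4(d-2)U\big]$. Together with (a), this gives the second line of (5.6).

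## Bibliography

[1] A. Vilenkin, Phys. Rev. D **20** (1979) 1807; Phys. Rev. D **21** (1980) 2260.

[2] D. T. Son and P. Surówka, Phys. Rev. Lett. **103** (2009) 191601, arXiv:0906.5044.

[3] F. Peña-Benítez, *Anomaly induced transport coefficients, from weak to strong coupling*, arXiv:1307.0540.

[4] K. Landsteiner, E. Megías and F. Peña-Benítez, Phys. Rev. Lett. **107** (2011) 021601, arXiv:1103.5006; K. Landsteiner, E. Megías, L. Melgar and F. Peña-Benítez, JHEP **09** (2011) 121, arXiv:1107.0368.

[5] K. Jensen, R. Loganayagam and A. Yarom, JHEP **02** (2013) 088, arXiv:1207.5824; S. Golkar and S. Sethi, JHEP **05** (2016) 105, arXiv:1512.02607.

[6] S. Golkar and D. T. Son, JHEP **02** (2015) 169, arXiv:1207.5806.

[7] D.-F. Hou, H. Liu and H.-c. Ren, Phys. Rev. D **86** (2012) 121703, arXiv:1210.0969.

[8] K. Jensen, P. Kovtun and A. Ritz, JHEP **10** (2013) 186, arXiv:1307.3234.

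[9] S. Lin and J. Tian, arXiv:2302.12450; S. Fang, S. Pu and D.-L. Yang, arXiv:2503.13320.

[10] A. Avkhadiev and A. V. Sadofyev, Phys. Rev. D **96** (2017) 045015, arXiv:1702.07340.

[11] X.-G. Huang and A. V. Sadofyev, JHEP **03** (2019) 084, arXiv:1805.08779.

[12] G. Yu. Prokhorov, O. V. Teryaev and V. I. Zakharov, arXiv:2003.11119 and arXiv:2009.11402.

[13] S. A. Larin, Phys. Lett. B **303** (1993) 113, hep-ph/9302240; T. Ahmed, L. Chen and M. Czakon, arXiv:2101.09479.

[14] S. L. Adler and W. A. Bardeen, Phys. Rev. **182** (1969) 1517.

[15] L. Di Pietro and Z. Komargodski, JHEP **12** (2014) 031, arXiv:1407.6061. The Chern–Simons description of the $T^2$ term is from N. Banerjee et al., JHEP **09** (2012) 046, arXiv:1203.3544, and from [6].

[16] E. Braaten and A. Nieto, Phys. Rev. D **51** (1995) 6990, hep-ph/9501375; Phys. Rev. D **53** (1996) 3421, hep-ph/9510408.

[17] A. D. Dolgov, I. B. Khriplovich, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B **315** (1989) 138.

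[18] P. Arnold and C. Zhai, Phys. Rev. D **51** (1995) 1906, hep-ph/9410360; A. I. Davydychev, P. Navarrete and Y. Schröder, arXiv:2312.17367.
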